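# ON THE GLASS TRANSITION OF INTERACTING TRAPS IN FINITE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interacting trap model of Bouchaud, Comtet and Monthus on a lattice, without the mean-field approximation. For an exponential density of depths, in every dimension and at every coupling strength, we prove that a stationary state exists if and only if $T>T_0$. The relaxation time equals the Vogel-Fulcher time $e^{T_0/(T-T_0)}$ up to a bounded factor. Below $T_0$ the system ages with the exponents of independent traps, but the interaction raises its activity by a finite factor.

---

A liquid cooled towards its glass transition relaxes over an ever wider range of times. Its main relaxation time is commonly fitted by the Vogel-Fulcher law, $\ln\tau\propto 1/(T-T_0)$. Once this time exceeds that of the experiment, the dynamics depends on the age of the sample. Trap models explain such behaviour by thermal escape from wells of random depth [1], and for a single particle they are now well understood mathematically [2]. In a liquid, however, the wells are themselves made of particles, and each rearrangement disturbs the wells around it. This effect is known as facilitation.

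Bouchaud, Comtet and Monthus [3] described it by a mean-field equation for the distribution of the depth $\epsilon$:

$$
\partial_tP=-e^{-\epsilon/T}P+\Gamma(t)\rho+\Gamma(t)D\,\partial_\epsilon(\rho\,\partial_\epsilon P-P\,\partial_\epsilon\rho).\tag{1}
$$

Here $\rho$ is the density of depths, $\Gamma(t)$ is the mean hopping rate, and the attempt frequency is set to one. For $\rho=T_0^{-1}e^{-\epsilon/T_0}$ they found an equilibrium above $T_0$ with a Vogel-Fulcher time, and announced aging below $T_0$. Equation (1) was studied further in [4], where lattices are considered for independent particles. Later models of facilitation, with different rules, have been treated by simulation or approximate theory [5–7]. Glass transitions have been proved in finite dimension for kinetically constrained models [8], through a different mechanism. We know of no such proof for interacting traps.

The mean-field step is not obviously harmless. In Eq. (1) a trap feels the average hopping rate, whereas an actual neighbour is either frozen or hops in long bursts. Moreover, a depth $\epsilon$ is reached once in about $e^{\epsilon/T_0}$ hops, and about $e^{\epsilon/T_0}$ hops of a neighbour are needed to alter it. A burst that ends in a deep trap is thus just long enough to free an equally deep neighbour. At strong coupling, such bursts might sustain one another and destroy the transition.

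In this paper we prove that they do not, on any graph of bounded degree. We locate the transition exactly, Eq. (9), and obtain the Vogel-Fulcher law, Eq. (12). We then establish aging at and below $T_0$, Eqs. (17)–(20). Finally, we show that the interaction keeps a finite effect in the glass phase, Eq. (21).

Consider a finite or countable graph with degrees at most $z$, for instance $\mathbb Z^d$ with $z=2d$. Each site $i$ carries a depth $\epsilon_i\ge0$ and hops at rate $w=e^{-\epsilon_i/T}$. At a hop, it draws a new depth from a positive density $\rho$. Each of its neighbours also receives an independent kick, which is one step of a weakly continuous Markov kernel $K$. Rates and degrees are bounded, so the usual construction from independent Poisson clocks [9] gives a Feller process.

We label a depth by $v=\int_\epsilon^\infty\rho$, so that deep traps have small $v$ and $w(v)$ is increasing. Under $\rho$ this variable is uniform, and we write $\langle f\rangle=\int_0^1f\,dv$. We assume that kicks preserve $\rho$ and act weakly on deep traps:

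$$
\langle Kf\rangle=\langle f\rangle,\qquad Kv\le v+\kappa v^2 ,\tag{2}
$$

where $Kv$ is the mean of $v$ after one kick. The coupling $g=z\kappa$ may have any finite value.

The transition rule from which Eq. (1) was obtained in [3] corresponds to

$$
K(\epsilon,d\epsilon')=z^{-1}\,\mathcal T(\epsilon-\epsilon')\rho(\epsilon')\,d\epsilon' ,\tag{3}
$$

the remaining probability being that of no change. We take $\mathcal T$ nonnegative, even, integrable and compactly supported. Factorising the correlations between neighbours and expanding for narrow $\mathcal T$ gives back Eq. (1), with $D=\frac12\int u^2\mathcal T(u)\,du$. We shall make neither approximation.

The kernel (3) is reversible for $\rho$. For the exponential density,

$$
Kv-v=\frac{v^2}{zT_0}\int_{-\epsilon}^\infty\mathcal T(u)\,(e^{-2u/T_0}-e^{-u/T_0})\,du .
$$

The integrand is nonnegative for $u<0$, so extending the integral to the whole line proves (2) with

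$$
g=\frac1{T_0}\int\mathcal T(u)\left[\cosh\frac{2u}{T_0}-\cosh\frac u{T_0}\right]du .\tag{4}
$$

This does not depend on $z$, and tends to $3D/T_0^3$ for narrow $\mathcal T$.

Let $\theta_1<\theta_2<\dots$ be the hopping times of site $i$, let $N_i(t)$ count those in $(0,t]$, and let $\Gamma_i(t)=\mathbb E\,w(v_i(t))$. By a quench we mean independent initial depths drawn from $\rho$. In that case we set $\theta_0=0$ and $M(t)=1+\mathbb EN_i(t)$. We denote by $s(t)\le t$ the supremum of $\mathbb EN_i(t)$ over all sites, initial configurations and graphs of degree at most $z$. A star refers to independent traps. Their sojourn times have survival function $S_*(t)=\langle e^{-tw}\rangle$, and

$$
\int_0^tS_*\le m(t)\equiv\langle\min(1/w,t)\rangle .
$$

The model has two basic properties.

• *Kicks shorten sojourns in distribution.* Let $S_n(t)$ be the probability that $\theta_{n+1}-\theta_n>t$, conditional on the history up to $\theta_n$ but not on the depth drawn at $\theta_n$. From time $\theta_n$, run the dynamics with site $i$ deleted, using the same clocks and random draws. We call this the cavity process. Since $i$ acts on other sites only by hopping, the cavity process agrees with the true one until $\theta_{n+1}$. It is also independent of the new depth of $i$, of the clock of $i$, and of the draws that decide the kicks on $i$.

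Given the cavity process, the variable $v(r)$ of site $i$ therefore follows a *stationary* chain with kernel $K$. The chain steps at prescribed times and is killed at rate $w$. Jensen's inequality gives

$$
\mathbb E\,e^{-\int_0^tw(v(r))dr}\le\frac1t\int_0^t\mathbb E\,e^{-tw(v(r))}dr=S_*(t),\qquad\text{hence}\quad S_n\le S_* .\tag{5}
$$

• *The effect of a kick is bounded.* Call $f$ admissible if it is bounded, nonnegative, convex and nonincreasing, with $v^2|f'(v)|\le1$. Such a function lies above its tangents, so (2) gives $Kf\ge f-\kappa$. Applying the generator to $f(v_i)$, we find

$$
\frac d{dt}\mathbb Ef(v_i)\ge\Gamma_i\langle f\rangle-\mathbb E\,(wf)(v_i)-\kappa\sum_{j\sim i}\Gamma_j .\tag{6}
$$

Integrating in time and taking the supremum that defines $s$ yields

$$
(\langle f\rangle-g)\,s(t)\le f(0)+t\sup(wf).\tag{7}
$$

We first deduce that the interaction changes the number of hops by at most a constant factor. For every $\rho$, $T$ and $t>0$,

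$$
M(t)\ge\frac t{m(t)},\qquad s(t)\le\frac{Bt}{m(t)},\qquad B=14(1+g)e^g .\tag{8}
$$

The first bound, familiar for renewal processes [10], follows by averaging $t\le\sum_{\theta_n\le t}\min(\theta_{n+1}-\theta_n,t)$ and using (5). For the second, put $h=\min(1/w,t)$ and $\lambda=2(1+g)/m(t)$. In each of two cases we construct an admissible $f$ with $\langle f\rangle=1+g$.

Suppose that $\lambda vh(v)\le1$ for all $v$. Write $h(v)=\nu([v,1])$, with $\nu$ a positive measure, and take

$$
f(v)=\lambda\int(1-v/b)_+\,\nu(db).
$$

Then $f\le\lambda h$, $|f'|\le\lambda h/v$ and $\langle f\rangle=\lambda m/2=1+g$. Equation (7) gives $s\le2\lambda t$.

Otherwise, $\lambda bh(b)>1$ for some $b$. Put $a=be^{-g-1/2}$. Take $f=(1/v-1/b)_+$ for $v\ge a$, continued by its tangent for $v<a$. Then

$$
\langle f\rangle=\int_0^1v|f'|\,dv=\tfrac12+\ln(b/a)=1+g .
$$

Also $f(0)\le2/a$ and $wf\le2w(b)/a$. Equation (7) gives

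$$
s\le\frac2a\,[1+tw(b)]\le\frac{4t}{ah(b)}\le4e^{g+1/2}\lambda t .
$$

Both cases imply (8). The second is the one that controls strong coupling: the factor $\ln(b/a)$, accumulated over many scales of depth, outweighs any finite $g$.

We can now locate the transition:

$$
\text{a stationary probability measure exists}\iff\int_0^\infty\rho(\epsilon)e^{\epsilon/T}d\epsilon<\infty .\tag{9}
$$

The integral equals $m(\infty)$. In a stationary state $\mathbb EN_i(t)=\Gamma_it$ with $\Gamma_i>0$, which contradicts (8) if $m(\infty)=\infty$.

Conversely, start from a quench and decompose according to the last hop before $t$. Given the cavity process, the probability of surviving for a time $r$ and ending with $v<b$ is at most $\min(S_*(r),b)$. Since the hopping rate is at most one,

$$
\mathbb P(v_i(t)<b)\le b+\int_0^\infty\min(S_*(r),b)\,dr .
$$

If $\int_0^\infty S_*=m(\infty)$ is finite, this tends to zero with $b$, uniformly in $i$ and $t$. The laws of the process are therefore tight. By the Feller property, any limit point of their time averages is stationary, and (9) is proved.

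From now on $\rho$ is exponential, so that $w=v^{1/x}$ with $x=T/T_0$. By (9), the transition is at $T_0$. We write $C(t_w+t,t_w)$ for the probability that site $i$ does not hop in $(t_w,t_w+t]$.

Let $T>T_0$ and take *any* stationary state, translation invariant or not. The correlation then reduces to a function $C(t)$. The definition in [3] freezes the depth during the lag, and gives instead $C_{\rm f}(t)=\mathbb E\,e^{-tw(v_i)}$. We treat both. With $\delta=x-1$, independent traps have

$$
\Gamma_*=\langle1/w\rangle^{-1}=\frac{T-T_0}T,\qquad C_*(t)=\Gamma_*\int_t^\infty S_*=\delta\int_0^1w^{\delta-1}e^{-tw}dw .
$$

We claim that, whenever $g\Gamma_*<1$,

$$
\Gamma_*\le\Gamma_i\le\frac{\Gamma_*}{1-g\Gamma_*},\qquad |C(t)-C_*(t)|,\ |C_{\rm f}(t)-C_*(t)|\le\frac{g\Gamma_*}{1-g\Gamma_*}\quad\text{for all }t.\tag{10}
$$

Since $w>0$, the ergodic theorem gives $\int_0^\infty w(v_i)dt=\infty$ almost surely, so every site keeps hopping. Decomposing according to the last hop gives

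$$
C(t)=\Gamma_i\int_t^\infty\bar S,\qquad 1-C(t)=\Gamma_i\int_0^t\bar S,\tag{11}
$$

where $\bar S\le S_*$ is the average of $S_n$ over hops. Setting $t=0$ gives $\Gamma_i\ge\Gamma_*$.

Next consider the three functions

$$
F(w)=1/w,\qquad e^{-tw}/w,\qquad(1-e^{-tw})/w .
$$

Each is convex and nonincreasing, with $w^2|F'|\le1$. As $w(v)$ is concave and $w\ge v$, the function $f=F(w(v))$ is convex and nonincreasing with $v^2|f'|\le1$. Replacing $f$ by a tangent near zero makes it admissible. Equation (6) and monotone convergence then give

$$
\Gamma_i\langle f\rangle\le\mathbb E\,(wf)(v_i)+g\bar\Gamma,\qquad\bar\Gamma=\sup_j\Gamma_j .
$$

The first choice of $F$ yields $\Gamma_i/\Gamma_*\le1+g\bar\Gamma$, and hence $\bar\Gamma\le\Gamma_*/(1-g\Gamma_*)$. Inserted in the two identities (11), it also shows that $C\le C_*+g\bar\Gamma$ and $1-C\le1-C_*+g\bar\Gamma$. The other two choices, together with $\Gamma_i\ge\Gamma_*$, give $C_*\le C_{\rm f}+g\bar\Gamma$ and $1-C_*\le1-C_{\rm f}+g\bar\Gamma$. This proves (10).

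For $t\ge1$ we have $C_*(t)=\delta t^{-\delta}\int_0^tu^{\delta-1}e^{-u}du=t^{-\delta}[1+O(\delta)]$. Thus $C(t)=t^{-\delta}+O(\delta)$, uniformly in $t\ge1$, and likewise for $C_{\rm f}$. Defining the relaxation time by $C(\tau)=1/e$, we obtain

$$
\ln\tau=\frac{T_0}{T-T_0}+O(1)\qquad(T\downarrow T_0).\tag{12}
$$

The error is bounded in terms of $g$ alone, uniformly over graphs and stationary states.

To go further we need a lower bound on the duration of a sojourn. For $0<a<L\le1$,

$$
S_n(t)\ge\int_a^Le^{-tw(v)}dv-4g\,s(t)\,\frac{L^4}{a^2}.\tag{13}
$$

To prove it, condition on the cavity process. Suppose that it delivers $k$ kicks during a time $t$, and let $V_0,\dots,V_k$ be the stationary chain of site $i$. Put $\phi=(L-v)_+$ and $\psi=(\phi-K\phi)_+$. By (2) and convexity, $\psi\le\kappa v^2\mathbf 1_{v<L}$, so that $\langle\psi\rangle\le\kappa L^3/3$. The martingale $X_l=\sum_{p<l}[\phi(V_{p+1})-K\phi(V_p)]$ satisfies

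$$
\mathbb EX_k^2=k\langle\phi^2-(K\phi)^2\rangle\le2kL\langle\psi\rangle .
$$

Moreover,

$$
\phi(V_l)\ge\phi(V_0)-|X_l|-\sum_{p<k}\psi(V_p).
$$

By the inequalities of Kolmogorov and Markov, each of the last two terms stays below $a/2$, except on an event of probability at most $(\frac83+\frac23)k\kappa L^4/a^2$. Outside this event, $V_0\le L-a$ implies $V_l<V_0+a$ for all $l\le k$. The survival probability is then at least $e^{-tw(V_0+a)}$. Integrating over $V_0$ and using $\mathbb Ek\le zs(t)$ gives (13).

Let $\eta(t)$ be the infimum of $S_n(r)/S_*(r)$ over all $r\ge t$, graphs and histories, and put $\eta=\eta(0)$. Then

$$
\eta>0,\qquad \lim_{g\to0}\eta=1,\qquad\lim_{t\to\infty}\eta(t)=1\ \text{ if }x\ge1 .\tag{14}
$$

Indeed, for $t\ge1$ and $0<\alpha<A\le t^x$, Eq. (13) reads

$$
t^xS_n(t)\ge\int_\alpha^Ae^{-u^{1/x}}du-4\zeta\frac{A^4}{\alpha^2},\qquad\zeta=g\,s(t)\,t^{-x}.
$$

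This is to be compared with $t^xS_*(t)=\int_0^{t^x}e^{-u^{1/x}}du$, which lies between $1/e$ and $x!$. Since $m(t)\ge t^{1-x}$, Eq. (8) gives $\zeta\le gB$.

The choice $A=2\alpha=\min(1,1/(200\zeta))$ gives $t^xS_n\ge A/10$. Together with $S_n\ge e^{-t}$ for $t\le1$, this proves $\eta>0$. Next take $A=\min(A_1,t^x)$, with $A_1$ large and $\alpha$ small. This shows that $S_n/S_*\to1$ as $\zeta\to0$, uniformly in $t\ge1$. For $t\le1$ and $g\to0$, the same follows from (13) with $L=1$. Finally, $\zeta\le gt^{1-x}$ for $x>1$, and $\zeta\le gB/(1+\ln t)$ for $x=1$. This completes the proof of (14).

In particular, (11) and (14) give the long-time tail in every stationary state and at every $T>T_0$:

$$
C(t)\sim\Gamma_i\,\frac{x!}{x-1}\,t^{1-x}.\tag{15}
$$

We now turn to a quench to $T\le T_0$. Decomposing according to the last hop before $t_w$ gives

$$
C(t_w+t,t_w)=\mathbb E\sum_{\theta_n\le t_w}S_n(t_w+t-\theta_n).
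$$

Let $H=S_* * dM$, where $dM$ includes a unit atom at zero. The case $t=0$ shows that $1\le H\le1/\eta$. For independent traps, $S_* * dM_*=1$.

Put $\pi_t(b)=C_*(b+t,b)$. We use a theorem of Brown [11]: if the intervals of a renewal process have a decreasing failure rate, the time to the next renewal is stochastically increasing in time. Mixtures of exponentials have this property. Hence $d\pi_t$, with its atom $S_*(t)$ at zero, is a positive measure. Taking Laplace transforms gives

$$
S_*(\cdot+t)*dM=H*d\pi_t,\qquad M=H*dM_* .
$$

It follows that

$$
\eta(t)\,(H*d\pi_t)(t_w)\le C(t_w+t,t_w)\le(H*d\pi_t)(t_w).\tag{16}
$$

The bounds on $H$ now give, for all $t$ and $t_w$,

$$
\eta\,C_*(t_w+t,t_w)\le C(t_w+t,t_w)\le\eta^{-1}C_*(t_w+t,t_w).\tag{17}
$$

For $x<1$, the function $C_*$ converges at fixed $t/t_w$ to the arcsine law [1,4],

$$
\frac{\sin\pi x}\pi\int_{t/(t+t_w)}^1u^{-x}(1-u)^{x-1}du .
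$$

The interacting system therefore ages on the scale $t\propto t_w$ at every coupling. By (14), it approaches the arcsine law as $g\to0$.

Both aging exponents announced in [3] can also be recovered. Write $\asymp$ when a ratio lies between two positive constants, here depending only on $g$ and $x<1$. Since $m(t)\asymp t^{1-x}$ and $S_n(t)\asymp t^{-x}$ for $t\ge1$, Eq. (8) and the last-hop decomposition give

$$
M(t_w)\asymp t_w^x,\qquad C(t_w+t,t_w)\asymp(t_w/t)^x\qquad(t\ge t_w\ge1).\tag{18}
$$

For short lags, let $I=\int_0^{t_w}[1-C(u+t,u)]\,du$. A sojourn spends a time $\min(\theta_{n+1}-\theta_n,t)$ within $t$ of its end. Therefore

$$
I\le\mathbb E\sum_{\theta_n\le t_w}\min(\theta_{n+1}-\theta_n,t)\le I+t .
$$

The middle term is $\asymp M(t_w)\int_0^tS_*\asymp t_w^xt^{1-x}$. For a small enough constant $c>0$, we obtain

$$
\frac1{t_w}\int_0^{t_w}[1-C(u+t,u)]\,du\asymp(t/t_w)^{1-x}\qquad(1\le t\le c\,t_w).\tag{19}
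$$

At $T=T_0$ the comparison becomes exact:

$$
\lim_{t_w\to\infty}\ \sup_{t\ge0}|C(t_w+t,t_w)-C_*(t_w+t,t_w)|=0 .\tag{20}
$$

In particular $C(t_w+t_w^\mu,t_w)\to1-\mu$ for $0<\mu<1$, which is the ultrametric law known for independent traps [12].

To prove (20), note that the mean of a free sojourn is infinite, so that $\pi_r(b)\to1$ as $b\to\infty$ for each $r$. By (16), $C\ge\eta(r)C_*$ for lags $t\ge r$, and $C\ge\eta(r)\pi_r(t_w)$ for lags $t\le r$. As $\eta(r)\to1$, this gives the lower half of (20). It also shows that $C(u,u-r)\to1$ at fixed $r$, whence

$$
M(u)-M(u-r)\le(1+r)[1-C(u,u-r)]\to0 .
$$

Since $\eta(r)H(u)\le1+M(u)-M(u-r)$, we conclude that $H(u)\to1$. Given $\varepsilon>0$, choose $r$ such that $H\le1+\varepsilon$ beyond $r$. Then (16) gives

$$
C\le(1+\varepsilon)C_*+\eta^{-1}[\pi_t(t_w)-\pi_t(t_w-r)].
$$

The bracket is at most the probability $1-\pi_r(t_w-r)$ of a free hop in $(t_w-r,t_w]$. This tends to zero and does not depend on $t$, which proves (20). The identity $M=H*dM_*$ also gives $M/M_*\to1$ at $T_0$.

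Below $T_0$, by contrast, the interaction never becomes negligible. Take the kernel (3), with $\int\mathcal T>0$ and a probability of change at most $1/2$, and let $i$ have a neighbour $j$. We claim that

$$
\liminf_{t\to\infty}\frac{M(t)}{M_*(t)}>1\qquad(T<T_0).\tag{21}
$$

Since $M=H*dM_*$, it suffices to bound

$$
H(u)-1=\mathbb E\sum_{\theta_n\le u}(S_*-S_n)(u-\theta_n)
$$

from below by a positive constant for large $u$. Constants may now depend on $\mathcal T$ and $z$.

We first show that a finite fraction of sojourns can be exposed to a burst of $j$. Fix $n$ and silence $i$ after its $n$-th hop, so that the other sites then follow the cavity process. The proof of (5) applies to $j$ in this modified process. For either site, (5) and Markov's inequality bound the probability of fewer than $l$ hops by time $t$ by $l\,m(t)/t$ (for $i$, with $l\le n$). Splitting time at $\theta_n$ also gives $\mathbb EN_j(t)\le2s(t)$.

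Put $\ell=\lfloor c_1u^x\rfloor$. Choosing successively $c_1$, $\gamma<1/2$ and $c_2$ small enough, each of the events

$$
N_j(u/2)<\ell,\qquad N_j(\gamma u)>\ell/2,\qquad\theta_n>\gamma u/2
$$

has probability at most $1/6$ for all $n\le c_2u^x$. With probability at least $1/2$, the sojourn thus starts by time $\gamma u/2$, and the cavity process delivers at least $\ell/2$ kicks during $(\gamma u,u/2]$.

On this event we sharpen (5). Put $r=u-\theta_n\in[u/2,u]$ and $\chi=e^{-rw/2}$, and let $\chi_t=\chi(v(t))$ along the chain. Jensen's inequality gives

$$
e^{-\int_0^rw}\le\Big(\frac1r\int_0^r\chi_t\,dt\Big)^2=\frac1r\int_0^r\chi_t^2\,dt-\frac1{2r^2}\int_0^r\!\!\int_0^r(\chi_t-\chi_{t'})^2dt\,dt' .
$$

If $p$ kicks separate $t$ and $t'$, then $\mathbb E(\chi_t-\chi_{t'})^2=2\mathcal E_p$, with $\mathcal E_p=\langle\chi(1-K^p)\chi\rangle$. Keep only the pairs with one time before the burst and one after it. The survival probability is then below $S_*(r)$ by at least $(\gamma/2)\inf_{p\ge\ell/2}\mathcal E_p$.

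The kernel $K$ is self-adjoint with spectrum in $[0,1]$. For $p\ge q$, therefore,

$$
\mathcal E_p\ge\mathcal E_q\ge q\,\mathcal E_1-\tfrac12q^2\langle(\chi-K\chi)^2\rangle .
$$

In the variable $\xi=\epsilon-T\ln r$, the function $\chi=\exp(-\frac12e^{-\xi/T})$ does not depend on $r$, while $\rho=r^{-x}e^{-\xi/T_0}/T_0$. Counting powers of $\rho$ gives

$$
\mathcal E_1=\frac1{2z}\iint\mathcal T(\epsilon-\epsilon')\rho(\epsilon)\rho(\epsilon')[\chi(\epsilon)-\chi(\epsilon')]^2d\epsilon\,d\epsilon'\asymp r^{-2x},\qquad\langle(\chi-K\chi)^2\rangle=O(r^{-3x}).
$$

The integrals over $\xi$ converge because $\mathcal T$ has compact support and $\chi$ vanishes doubly exponentially at $-\infty$. Taking $q=\lfloor c_3u^x\rfloor\le\ell/2$ with $c_3$ small, we get $\mathcal E_p\ge c_4u^{-x}$. All terms of $H(u)-1$ are nonnegative, and at least $c_2u^x$ of them exceed $\gamma c_4u^{-x}/4$ on average. This proves (21).

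The results (8) and (9) are not restricted to the exponential density. The kernel (3) satisfies (2) whenever $\ln\rho$ is Lipschitz. Indeed $\rho=O(v)$ in that case, so a kick acts with probability $O(v)$ and changes $v$ by $O(v)$. Power-law and stretched exponential tails of this kind thus admit no stationary state at any temperature. For a Gaussian density, the kernel (3) violates (2), and we make no claim.

In conclusion, the glass transition and the Vogel-Fulcher law of [3] hold on every lattice and at every finite coupling. The interaction is negligible for the leading behaviour at $T_0$ and on approaching it from above. Below $T_0$ it is marginal: it preserves the aging exponents but multiplies the number of hops by a factor that stays bounded and strictly above one. We have not proved that the stationary state is unique, that $C$ converges to a function of $t/t_w$ below $T_0$, or that (19) holds without averaging over the waiting time.
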